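\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\1{{\bf 1}}
\def\pf{\medskip\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\bigskip}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\J{{\cal J}}
\def\K{{\cal K}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\la{\langle}
\def\ra{\rangle}
\def\diam{\operatorname{diam}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Sharp Large Time Heat Kernel Estimates for $\Delta+a^\alpha\Delta^{\alpha/2}$, Uniformly in the Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet heat kernel of $\Delta+a^\alpha\Delta^{\alpha/2}$ for large times, with constants independent of $a\in(0,M]$. In disconnected bounded $C^{1,1}$ open sets, the upper and lower bounds of Chen, Kim and Song differ by factors that are unbounded as $a\to0$. We find the exact order of the kernel. It is an explicit function of $a$, of the time, and of the gaps between the principal Brownian eigenvalues of the components. A second formula has constants that depend on the volume of the set in place of its diameter. A third covers infinitely many components up to times of order $a^{-\alpha}$.

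We then remove all assumptions on the boundary. In every bounded open set, the kernel is comparable for all large times to an explicit Brownian kernel, composed on each side with the heat kernel at one fixed time. For sets with finitely many components, this reduces to a finite-rank factorization exactly when the Dirichlet Laplacian of each component is intrinsically ultracontractive.
\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J35, 47G20; Secondary 60J76, 47D07

\medskip\noindent{\bf Keywords and Phrases}: fractional Laplacian, Laplacian, heat kernel, survival probability, principal eigenvalue, renewal equation, intrinsic ultracontractivity

\section{Introduction}

A particle that diffuses and occasionally makes a long jump is a standard model in physics, ecology and finance. Rare jumps have little effect over a unit of time. Over long periods, and in the presence of absorption, they can be decisive: one jump may carry the particle to a region where it survives far longer than in any region it can reach by diffusion. This competition is recorded by the transition density of the killed process, that is, by the Dirichlet heat kernel of its generator.

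For the Laplacian in bounded $C^{1,1}$ domains, two-sided bounds on this kernel go back to \cite{DS,Zh}. For the fractional Laplacian they were found in \cite{CKS0} for $C^{1,1}$ open sets and in \cite{BGR} for $\kappa$-fat ones. The first result for a process with both diffusion and jumps is the theorem of Chen, Kim and Song \cite{CKS} on $\Delta+a^\alpha\Delta^{\alpha/2}$, recalled below. It has been extended to half-space-like domains \cite{CKS2}, to subordinate Brownian motions with Gaussian components \cite{CKS3,BK}, to subordinate diffusions in $C^{1,\beta}$ open sets \cite{W1}, and to Lipschitz open sets \cite{W2}. For a fixed process of this kind, intrinsic ultracontractivity is known in every bounded open set \cite{G,CW}.

The constants in \cite{CKS} do not depend on the weight $a$. In disconnected sets, however, the large time upper and lower bounds there do not match. The later large time estimates in bounded sets concern one fixed process, with constants depending on that process and on the diameter of the set. They therefore leave this gap open. In this paper we close it, and we then extend the result to open sets with no boundary regularity.

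We first fix the notation. Let $d\ge1$ and $\alpha\in(0,2)$. For $a\ge0$, let $X^a$ be the L\'evy process in $\R^d$ with exponent $|\xi|^2+a^\alpha|\xi|^\alpha$. We always write
$$\eps:=a^\alpha .$$
The L\'evy density of $X^a$ is $\eps J(|z|)$, where $J(r)={\cal A}(d,\alpha)r^{-d-\alpha}$. For an open set $U$, let $\tau^a_U$ be the exit time of $X^a$ from $U$, and let $\delta_U(x)={\rm dist}(x,U^c)$. The killed process has semigroup $P^{a,U}_t$ and a continuous symmetric density $p^a_U(t,x,y)\le(4\pi t)^{-d/2}$ (see \cite{CK,CKS}). For bounded $U$, let $\lambda^a(U)$ be the principal eigenvalue of $-(\Delta+\eps\Delta^{\alpha/2})|_U$, and let $\phi^a_U\ge0$ be a corresponding eigenfunction of unit $L^2$ norm. We write $f\lesssim g$ for $f\le cg$, and $f\asymp g$ if also $g\lesssim f$.

When $d\ge2$, an open set $D$ is $C^{1,1}$ with characteristics $(R,\Lambda)$ if the following holds for each $z\in\partial D$. In suitable orthonormal coordinates centered at $z$, the set $D\cap B(z,R)$ is the part of $B(z,R)$ above the graph of a function that vanishes at $0$ with its gradient, and whose gradient is bounded by $\Lambda$ and $\Lambda$-Lipschitz. When $d=1$, we ask that $D$ be a union of intervals whose lengths and mutual distances are at least $R$. The components of $D$ are denoted by $D_1,D_2,\dots$.

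\begin{thm}[{\cite[Theorem 1.3]{CKS}}]\label{T:CKS}
Let $D$ be $C^{1,1}$ with characteristics $(R,\Lambda)$, let $M,T>0$, and let $a\in(0,M]$.
\begin{description}
\item{\rm(i)} Suppose that any $x,y\in D$ are joined in $D$ by a curve of length at most $\Lambda'|x-y|$. There is $C_1=C_1(R,\Lambda,\Lambda',M,T,\alpha)\ge1$ such that $C_1^{-1}h_{C_1}\le p^a_D\le C_1h_{1/C_1}$ on $(0,T]\times D\times D$, where
$$h_c(t,x,y)=\Big(1\wedge\frac{\delta_D(x)}{\sqrt t}\Big)\Big(1\wedge\frac{\delta_D(y)}{\sqrt t}\Big)\Big(t^{-d/2}e^{-c|x-y|^2/t}+t^{-d/2}\wedge\frac{\eps t}{|x-y|^{d+\alpha}}\Big).$$
\item{\rm(ii)} Let $D$ be bounded, $t\ge T$, $x\in D_i$ and $y\in D_j$. Put $u=p^a_D(t,x,y)/(\delta_D(x)\delta_D(y))$. With constants depending on $D,M,T,\alpha$, we have $u\asymp e^{-t\lambda^a(D)}$ if $D$ is connected. Otherwise,
\begin{align*}
e^{-t\lambda^a(D_i)}&\lesssim u\lesssim e^{-t\lambda^a(D_i)}+(1\wedge\eps t)e^{-t\lambda^a(D)}&&\hbox{if }i=j,\\
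\eps t\,e^{-t(\lambda^a(D_i)\vee\lambda^a(D_j))}&\lesssim u\lesssim(1\wedge\eps t)e^{-t\lambda^a(D)}&&\hbox{if }i\ne j.
\end{align*}
\end{description}
\end{thm}

For bounded $D$, define
$$g_i:=\lambda^0(D_i)-\lambda^0(D)\ge0,\qquad \omega(t,g):=\frac{\eps t}{1+(\eps+g)t},$$
and
\begin{equation}\label{e:m}
m_{ij}(t):=\1_{\{i=j\}}e^{-g_it}+e^{-(g_i\wedge g_j)t}\,\omega(t,|g_i-g_j|)+\omega(t,g_i)\,\omega(t,g_j).
\end{equation}

To obtain constants that do not depend on the positions of the components, we need some further notation. Put
$$\kappa(U):=\eps J(\diam U).$$
For a sequence $\gamma=(U_0,\dots,U_n)$ of bounded open sets and a real function $\mu$ of such sets, let $\mu_\gamma=\min_l\mu(U_l)$ and
$$\Psi^\mu_t(\gamma):=e^{-t\mu_\gamma}\,\frac{\prod_{l=1}^n t\,\kappa(U_{l-1}\cup U_l)}{\prod_{l=0}^n\big(1+t(\mu(U_l)-\mu_\gamma)\big)}.$$
Let $D$ be a $C^{1,1}$ open set of finite volume. It is then bounded and has finitely many components. Given $\varrho\ge0$, link two components when their distance is at most $\varrho$. A {\it cluster} is the union of the components in one connected class of the resulting graph, for some $\varrho\ge 0$. Each $D_i$ is a cluster, so is $D$, and two clusters are either nested or disjoint. For a cluster $U$, put
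\begin{equation}\label{e:mu}
\mu(U):=\lambda^a(U)+\sum_{\text{clusters }W\supsetneq U}\kappa(W).
\end{equation}
A {\it route} from $D_i$ to $D_j$ is a sequence of clusters $(U_0,\dots,U_n)$, $n\ge0$, with $U_0=D_i$, $U_n=D_j$ and consecutive terms distinct, such that $U_0\subset\dots\subset U_m$ and $U_{m+1}\supset\dots\supset U_n$ for some $m\le n$.

\begin{thm}\label{t:main}
Let $D$ be a $C^{1,1}$ open set with characteristics $(R,\Lambda)$, and let $L,M,T>0$. There is $C_2=C_2(R,\Lambda,L,M,T,\alpha)\ge1$ such that the following hold for all $a\in(0,M]$, $t\ge T$, $x\in D_i$ and $y\in D_j$.
\begin{description}
\item{\rm(i)} If $\diam D\le L$, then
$$C_2^{-1}e^{-t\lambda^a(D)}m_{ij}(t)\le\frac{p^a_D(t,x,y)}{\delta_D(x)\delta_D(y)}\le C_2\,e^{-t\lambda^a(D)}m_{ij}(t).$$
\item{\rm(ii)} If $|D|\le L$, then, with $\mu$ as in \eqref{e:mu} and $\gamma$ running over the routes from $D_i$ to $D_j$,
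$$C_2^{-1}\sum_\gamma\Psi^\mu_t(\gamma)\le\frac{p^a_D(t,x,y)}{\delta_D(x)\delta_D(y)}\le C_2\sum_\gamma\Psi^\mu_t(\gamma).$$
\item{\rm(iii)} If each component has diameter at most $L$, where $D$ may be unbounded, then
$$C_2^{-1}e^{-C_2\eps t}F_{ij}(t)\le\frac{p^a_D(t,x,y)}{\delta_D(x)\delta_D(y)}\le C_2\,e^{C_2\eps t}F_{ij}(t),$$
where $F_{ij}(t)=\1_{\{i=j\}}e^{-t\lambda^0(D_i)}+\Psi^{\lambda^0}_t(D_i,D_j)+\sum_l\Psi^{\lambda^0}_t(D_i,D_l,D_j)$.
\end{description}
\end{thm}

\begin{remark}\rm
\begin{description}
\item{(i)} Up to time $1/\eps$, the terms of \eqref{e:m} describe staying in one component, jumping once, and jumping to a component of smallest eigenvalue and from there to $D_j$. Neither bound for disconnected sets in Theorem \ref{T:CKS}(ii) is sharp. Let $D$ consist of two separated balls of different radii, let $x,y$ lie in the smaller ball $D_1$, and let $t=1/\eps$. Then $e^{t\lambda^a(D)}u\asymp\eps^2$, while Theorem \ref{T:CKS} only places this quantity between $e^{-g_1/\eps}$ and $1$.
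\item{(ii)} The constants are uniform in the gaps $g_i$, which may be of any order relative to $\eps$ and $1/t$. In part (ii) they are also uniform in the distances between the components.
\item{(iii)} Part (iii) is sharp for $T\le t\lesssim a^{-\alpha}$. We do not obtain matching bounds beyond that time when $|D|=\infty$.
\end{description}
\end{remark}

\begin{cor}\label{C:ground}
In the setting of Theorem \ref{t:main}(i), and with the same dependence of the constants,
$$\phi^a_D(x)\asymp\frac{\eps}{\eps+g_i}\,\delta_D(x),\qquad \P_x(\tau^a_D>t)\asymp e^{-t\lambda^a(D)}\big(e^{-g_it}+\omega(t,g_i)\big)\delta_D(x).$$
\end{cor}

Now let $D$ be any bounded open set. Put $q(s,z,w)=e^{s\lambda^0(D)}p^0_D(s,z,w)$ and $\beta(s,z)=\int_0^s\int_Dq(u,z,w)\,dw\,du$. Define
\begin{align*}
K^a(s,z,w):={}&q(s,z,w)+\eps\int_0^s\!\!\int_{D\times D}\frac{q(u,z,z')\,q(s-u,w',w)}{((\eps s)^{1/\alpha}+|z'-w'|)^{d+\alpha}}\,dz'dw'du\\
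&+\eps^2\beta(s,z)\beta(s,w).
\end{align*}
This kernel involves only killed Brownian motion.

\begin{thm}\label{t:gen}
Let $D$ be an open set of diameter at most $L$ that contains a ball of radius $r$, and let $M,T>0$. The following hold for all $a\in(0,M]$ and $x,y\in D$, with constants depending only on $r,L,M,T,\alpha$.
\begin{description}
\item{\rm(i)} For $t\ge Ta^{-\alpha}$, we have $p^a_D(t,x,y)\asymp e^{-t\lambda^a(D)}\phi^a_D(x)\phi^a_D(y)$.
\item{\rm(ii)} For $t\ge3T$ and $s=(t-2T)\wedge(T\vee a^{-\alpha})$,
$$p^a_D(t,x,y)\asymp e^{-t\lambda^a(D)}\int_{D\times D}p^a_D(T,x,z)\,K^a(s,z,w)\,p^a_D(T,w,y)\,dz\,dw.$$
\end{description}
\end{thm}

The set may have cusps, slits, arbitrarily thin necks and infinitely many components. The order $a^{-\alpha}$ in (i) is optimal: for two separated congruent balls, $m_{11}\asymp1$ and $m_{12}\asymp1\wedge\eps t$. The two outer factors in (ii) cannot be omitted; see Remark \ref{R:ends}.

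Call a bounded domain $U$ {\it intrinsically ultracontractive} if, for each $t>0$, $p^0_U(t,x,y)\asymp\phi^0_U(x)\phi^0_U(y)$ with constants depending on $t$. Bounded Lipschitz domains and John domains have this property \cite{DS,Ci}.

\begin{cor}\label{C:IU}
Let $D$ be a bounded open set with finitely many components $D_1,\dots,D_k$, whose closures may meet, and let $M>0$. The following are equivalent.
\begin{description}
\item{\rm(a)} Every $D_i$ is intrinsically ultracontractive.
\item{\rm(b)} For each $T>0$, with $\psi_i:=P^{a,D}_T\phi^0_{D_i}$ and uniformly in $a\in(0,M]$, $t\ge3T$ and $x,y\in D$,
$$p^a_D(t,x,y)\asymp e^{-t\lambda^a(D)}\sum_{i,j=1}^k\psi_i(x)\,m_{ij}(t)\,\psi_j(y).$$
\end{description}
\end{cor}

The lower bounds rest on a renewal equation. We obtain it by removing from $X^a$ a compound Poisson process whose jumps land uniformly in the set, which combines Meyer's construction \cite{Me} with a Doeblin-type minorization. The upper bounds start from the first exit decomposition of \cite[Section 4]{CKS}. Time convolutions of survival probabilities occur there, and also in the short time estimates of \cite{W2}. The main new step is Theorem \ref{t:glue}, which recovers the heat kernel of a union from those of its pieces at all times and can be iterated. Theorem \ref{t:gen} also uses Duhamel's formula, a standard tool for non-local perturbations (see \cite{CY}). Its signed error terms are absorbed by the renewal lower bound. The only Dirichlet heat kernel estimate that we take from the literature is Theorem \ref{T:CKS}(i).

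Constants may always depend on $d$ and $\alpha$, and never on $a,t,x,y$. The value of $c$ may change from line to line. We put $e_\mu(t)=e^{-\mu t}$, write $*$ for convolution on $[0,\infty)$, and write $\iota$ for the unit mass at $0$. Functions on an open set are extended by zero, and $\la\cdot,\cdot\ra$ is the $L^2$ inner product.

\section{Lower bound estimate}\label{s:lb}

In this section and the next, $U$ is a bounded open set that contains a ball of radius $r$ and satisfies $|U|\le L$, and $a\in(0,M]$. Constants depend on $r,L,M$ and on the parameters named in each statement, but not on $\diam U$. We abbreviate
$$p=p^a_U,\quad P_t=P^{a,U}_t,\quad\lambda=\lambda^a(U),\quad\phi=\phi^a_U,\quad\kappa=\kappa(U)\le\bar\kappa:=M^\alpha J(2r).$$
We also put $S^V_x(t)=\P_x(\tau^a_V>t)$, $S_x=S^U_x$ and $Q(t)=\int_US_x(t)\,dx$.

The Dirichlet form of $P_t$ is ${\cal E}^a(v,v)=\|\nabla v\|_2^2+\eps\J(v,v)$ on $W^{1,2}_0(U)$, where
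$$\J(v,w)=\frac12\int_{\R^d\times\R^d}(v(z)-v(z'))(w(z)-w(z'))J(|z-z'|)\,dz\,dz'.$$
Plancherel's theorem and H\"older's inequality give
\begin{equation}\label{e:interp}
\J(v,v)\le\|\nabla v\|_2^\alpha\|v\|_2^{2-\alpha}.
\end{equation}
By the variational principle,
\begin{equation}\label{e:eig}
\lambda^0(U)\le\lambda^a(U)\le\lambda^0(U)+\eps\lambda^0(U)^{\alpha/2},\qquad\lambda^0(U)\le cr^{-2}.
\end{equation}

\begin{lemma}\label{L:basic}
We have $S_x\lesssim e_\lambda$ and $Q\asymp e_\lambda$. For every open $V\subset U$,
\begin{align}
e^{\lambda u'}S^V_x(u')&\lesssim e^{\lambda u}S^V_x(u),&&0\le u\le u',\label{e:mono}\\
p^a_V(t,x,y)&\le(4\pi u)^{-d/2}S^V_x\big(\tfrac{t-u}2\big)S^V_y\big(\tfrac{t-u}2\big),&&0<u<t.\label{e:ultra}
\end{align}
\end{lemma}

\pf For $t\ge1$, we have $S_x(t)=\la p(1,x,\cdot),P_{t-1}1\ra\lesssim e^{-\lambda(t-1)}$. Since $\lambda\lesssim1$, it follows that $S_x\lesssim e_\lambda$ on $[0,\infty)$. Next, $\phi=e^\lambda P_1\phi\lesssim1$, so $\la1,\phi\ra\ge1/\|\phi\|_\infty\gtrsim1$. The spectral theorem then gives $Q(t)=\la1,P_t1\ra\ge e^{-\lambda t}\la1,\phi\ra^2\gtrsim e^{-\lambda t}$. The Markov property gives $S^V_x(u')\le S^V_x(u)\sup_zS_z(u'-u)$, which proves \eqref{e:mono}. Finally, \eqref{e:ultra} follows from the semigroup property. \qed

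\begin{lemma}\label{L:prop}
Suppose that $e^{\lambda t_0}p(t_0,x,y)\asymp\Phi(x)\Phi(y)$ on $U\times U$ for some $t_0>0$ and $\Phi\ge0$. Then $\Phi\asymp\phi$, and $e^{\lambda t}p(t,x,y)\asymp\phi(x)\phi(y)$ for all $t\ge t_0$. The constants depend only on those in the hypothesis. The same holds for $a=0$.
\end{lemma}

\pf We have $\phi=e^{\lambda t_0}P_{t_0}\phi\asymp\la\Phi,\phi\ra\Phi$. Integration against $\phi$ gives $\la\Phi,\phi\ra\asymp1$, so $\Phi\asymp\phi$. Now apply $e^{\lambda(t-t_0)}P_{t-t_0}$ in the variable $x$. \qed

\begin{thm}\label{t:low}
For every $N>0$ there is $C_3=C_3(r,L,M,N)>0$ such that, for $\kappa t\le N$ and $x,y\in U$,
$$p(t,x,y)\ge C_3\,\kappa\,S_x*(\iota+\kappa e_\lambda)*S_y\,(t).$$
\end{thm}

\pf The function $\kappa\1_{\{|z|<\diam U\}}$ lies below the L\'evy density of $X^a$. Hence $X^a$ is the sum of a compound Poisson process with this L\'evy density and an independent L\'evy process. Let $\zeta$ be the first jump time of the compound Poisson process, and let $S'_x(t)=\P_x(\tau^a_U\wedge\zeta>t)$. From any point of $U$, the jump at $\zeta$ lands in $dz\subset U$ at rate $\kappa\,dz$. By the strong Markov property at $\zeta$ and the symmetry of $p$, for $f\ge0$,
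$$P_tf(x)=\E_x\big[f(X^a_t);\,t<\tau^a_U\wedge\zeta\big]+\kappa\int_0^tS'_x(u)\int_US_y(t-u)f(y)\,dy\,du.$$
Taking first $f=1$ and then arbitrary $f$, we obtain
$$S_x=S'_x*(\iota+\kappa Q),\qquad p(t,x,y)\ge\kappa\,S'_x*S_y(t).$$
The inequality holds for every $y$ because both sides are continuous in $y$.

We have $(\iota+\kappa e_\lambda)^{*3}=\iota+(3+3\kappa u+\kappa^2u^2/2)\,\kappa e_\lambda(u)$. On $[0,t]$ this is at most a constant times $\iota+\kappa e_\lambda$. Since $Q\asymp e_\lambda$, we get, at time $t$,
$$S_x*(\iota+\kappa e_\lambda)*S_y\lesssim S'_x*(\iota+\kappa e_\lambda)^{*3}*S'_y\lesssim S'_x*(\iota+\kappa Q)*S'_y=S'_x*S_y.$$
\qed

\section{Upper bound estimate}\label{s:ub}

Suppose that $U$ is the union of disjoint open sets $V_1,\dots,V_n$, $n\ge1$, whose mutual distances are at least $\theta\diam U$, where $\theta>0$. Let $V(x)$ be the piece containing $x$, and put
$$\wt p(t,x,y)=e^{-\kappa t}p^a_{V(x)}(t,x,y),\qquad\wt S_x=e_\kappa S^{V(x)}_x.$$
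The first function vanishes when $y\notin V(x)$. Define
$$G(t,x,y):=\wt p(t,x,y)+\kappa\,\wt S_x*(\iota+\kappa e_\lambda)*\wt S_y\,(t).$$

\begin{lemma}\label{L:up}
For every $N>0$ there is $C_4=C_4(r,L,M,\theta,N)$ such that $p(t,x,y)\le C_4G(t,x,y)$ for $\kappa t\le N$ and $x,y\in U$.
\end{lemma}

\pf Let $V=V(x)$. The process can leave $V$ without leaving $U$ only by a jump to $U\setminus V$. The strong Markov property and the L\'evy system of $X^a$ give, for almost every $y$,
\begin{equation}\label{e:exit}
p(t,x,y)=p^a_V(t,x,y)+\int_0^t\!\!\int_V\!\int_{U\setminus V}p^a_V(u,x,z)\,\eps J(|z-w|)\,p(t-u,w,y)\,dw\,dz\,du.
\end{equation}
In this integral, $\eps J(|z-w|)\le\theta^{-d-\alpha}\kappa$. By continuity, for all $y$,
$$p(t,x,y)\le p^a_V(t,x,y)+c\kappa\,S^V_x*S_y(t).$$
Integration in $y$ gives $S_x\le S^V_x+c\kappa\,S^V_x*Q$. Use this bound for $S_y$ in the last display. The lemma follows, since $Q\lesssim e_\lambda$ and $e^{-\kappa u}\ge e^{-N}$ for $u\le t$. \qed

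Because of the factor $e^{-\kappa t}$, the function $G$ gives the correct order at all times.

\begin{thm}\label{t:glue}
With constants depending only on $r,L,M,\theta$, for all $t>0$ and $x,y\in U$,
\begin{equation}\label{e:glue}
p(t,x,y)\asymp G(t,x,y),\qquad S_x(t)\asymp\wt S_x*(\iota+\kappa e_\lambda)(t).
\end{equation}
Moreover, for every $N>0$, with constants depending also on $N$,
\begin{equation}\label{e:equil}
p(t,x,y)\asymp e^{-\lambda t}\phi(x)\phi(y)\qquad\hbox{for }\kappa t\ge N.
\end{equation}
\end{thm}

\pf Fix $N$ and let $t_0=N/\kappa\ge N/\bar\kappa$. Since $\wt p\le p$ and $\wt S_x\le S_x$, Theorem \ref{t:low} and Lemma \ref{L:up} give $p\asymp G$ for $t\le t_0$.

Put $\sigma_x=e_{-\lambda}S^{V(x)}_x$ and $\Phi(x)=\kappa\int_0^{t_0/4}\sigma_x(u)\,du$. By \eqref{e:mono},
\begin{equation}\label{e:Phi}
\sigma_x(u)\lesssim\Phi(x)\quad\hbox{for }u\ge t_0/4,\qquad\kappa\int_0^\infty e^{-\kappa u}\sigma_x(u)\,du\lesssim\Phi(x).
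\end{equation}
For $t\ge t_0$, write
$$e^{\lambda t}G(t,x,y)=e^{\lambda t}\wt p(t,x,y)+\kappa e^{-\kappa t}\sigma_x*\sigma_y(t)+\kappa^2\iint_{u+u'\le t}e^{-\kappa(u+u')}\sigma_x(u)\sigma_y(u')\,du\,du'.$$
Each term is $\lesssim\Phi(x)\Phi(y)$ by \eqref{e:Phi}. For the first term, use \eqref{e:ultra} with $u=N/(2\bar\kappa)\le t/2$. For the second, split the convolution at $t/2$. The third term is also at least $e^{-N/2}\Phi(x)\Phi(y)$. Thus $e^{\lambda t}G(t,x,y)\asymp\Phi(x)\Phi(y)$ for all $t\ge t_0$. Lemma \ref{L:prop}, applied at $t_0$, now gives \eqref{e:equil}, and $p\asymp G$ for $t\ge t_0$. Taking $N=1$ proves the first part of \eqref{e:glue}.

Let $\wt Q=\int_U\wt S_y\,dy$ and $Z=\wt Q*(\iota+\kappa e_\lambda)$. Integrating $p\asymp G$ in $y$ gives $S_x\asymp\wt S_x+\kappa\wt S_x*Z$. It remains to show that $Z\asymp e_\lambda$. We have $\wt Q\lesssim e_{\lambda+\kappa}$ and $e_{\lambda+\kappa}*(\iota+\kappa e_\lambda)=e_\lambda$, so $Z\lesssim e_\lambda$. Integrating also in $x$ gives
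$$e_\lambda\asymp Q\asymp\wt Q+\kappa\wt Q*Z\lesssim\wt Q+\kappa\wt Q*e_\lambda=Z.$$
\qed

\noindent{\bf Proof of Theorem \ref{t:gen}(i).} Apply \eqref{e:equil} with $n=1$, $U=D$ and $N=TJ(L)$. \qed

\section{Large time estimates in $C^{1,1}$ open sets}

Constants in this section depend on $R,\Lambda,L,M,T$. We begin with some geometry. In a boundary chart, $D$ is the region above a Lipschitz graph. Hence there are $r,r'>0$, depending only on $(R,\Lambda)$, with two properties:
\begin{itemize}
\item points $x,y\in D$ with $|x-y|<r'$ are joined in $D$ by a curve of length at most $c|x-y|$;
\item for each $x\in D$, the set $D\cap B(x,r'/8)$ contains a ball of radius $r$.
\end{itemize}
In particular, each component contains a ball of radius $r$, and distinct components are at distance at least $r'$. Each component is therefore $C^{1,1}$ with characteristics depending only on $(R,\Lambda)$.

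By comparing volumes, a component $U$ is covered by at most $c|U|$ balls of radius $r'/2$ centered in $U$. Chaining these balls, we see that any two points of $U$ are joined in $U$ by a curve of length at most $c|U|$. So a bound on $|U|$ controls both $\diam U$ and the constant $\Lambda'$ in Theorem \ref{T:CKS}(i). A bound on $|D|$ also controls the number of components.

\begin{lemma}\label{L:comp}
Let $U$ be a component of $D$ whose volume or diameter is at most $L$, and let $\lambda=\lambda^a(U)$. For $x,y\in U$, $t\ge T$ and $u>0$,
$$p^a_U(t,x,y)\asymp e^{-\lambda t}\delta_D(x)\delta_D(y),\qquad e^{-\lambda u}\lesssim\frac{S^U_x(u)}{\delta_D(x)}\lesssim(1+u^{-1/2})e^{-\lambda u}.$$
\end{lemma}

\pf We have $\delta_U=\delta_D$ on $U$. Theorem \ref{T:CKS}(i) gives $p^a_U(T,x,y)\asymp\delta_D(x)\delta_D(y)$, so the first claim follows from Lemma \ref{L:prop} and \eqref{e:eig}. Integration in $y$ gives the second claim for $u\ge T$. For $u<T$, use $S^U_x(u)\ge S^U_x(T)$ and integrate the upper bound of Theorem \ref{T:CKS}(i). \qed

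\begin{lemma}\label{L:conv}
Let $\mu_0,\dots,\mu_n\in[0,\bar\mu]$ have minimum $\mu_*$. Suppose that $e_{\mu_l}(u)\le f_l(u)\le(1+u^{-1/2})e_{\mu_l}(u)$ for each $l$. With constants depending on $n,\bar\mu,T$,
$$f_0*\dots*f_n(t)\asymp t^ne^{-\mu_*t}\prod_{l=0}^n\frac1{1+(\mu_l-\mu_*)t},\qquad t\ge T.$$
\end{lemma}

\pf After relabeling and multiplying by an exponential, we may assume $\mu_0=\mu_*=0$. For the lower bound, restrict the arguments of $f_1,\dots,f_n$ to $[0,t/(n+1)]$ and use $f_0\ge1$. For the upper bound, note that one of the $n+1$ arguments is at least $t/(n+1)$. The convolution is therefore at most
$$\sum_{m=0}^n\ \sup_{u\ge t/(n+1)}f_m(u)\prod_{l\ne m}\int_0^tf_l(u)\,du.$$
The supremum is $\lesssim(1+\mu_mt)^{-1}$. Each integral is $\lesssim t/(1+\mu_lt)$, because this quantity is at least $T/(1+\bar\mu T)$. \qed

We record two facts about \eqref{e:m}, valid for bounded gaps and $t\ge T$. If $\eps t\lesssim1$, then $\omega(t,g)\asymp\eps\int_0^te_g$, and Lemma \ref{L:conv} gives
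\begin{equation}\label{e:m1}
m_{ij}(t)\asymp\big(\1_{\{i=j\}}e_{g_i}+\eps\,e_{g_i}*e_{g_j}+\eps^2e_{g_i}*e_0*e_{g_j}\big)(t).
\end{equation}
If $\eps t\ge1$, then
\begin{equation}\label{e:m2}
m_{ij}(t)\asymp\frac\eps{\eps+g_i}\cdot\frac\eps{\eps+g_j}.
\end{equation}
Indeed, in that case $\omega(t,g)\asymp\eps/(\eps+g)$. For $g_i\le g_j$, the first two terms of \eqref{e:m} are dominated by the third, since
$$e^{-g_it}\lesssim\Big(\frac\eps{\eps+g_i}\Big)^2,\qquad\frac\eps{\eps+g_j-g_i}\le\frac{\eps+g_i}{\eps+g_j}.$$

\noindent{\bf Proof of Theorem \ref{t:main}(i).} Apply Theorem \ref{t:glue} to $U=D$, with the components as pieces. Here $\kappa\asymp\eps$. Put $\lambda=\lambda^a(D)$ and $\mu_i=\lambda^a(D_i)+\kappa$. By Lemmas \ref{L:comp} and \ref{L:conv},
$$\frac{p^a_D(t,x,y)}{\delta_D(x)\delta_D(y)}\asymp\big(\1_{\{i=j\}}e_{\mu_i}+\eps\,e_{\mu_i}*e_{\mu_j}+\eps^2e_{\mu_i}*e_\lambda*e_{\mu_j}\big)(t).$$
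By \eqref{e:eig}, $|\mu_i-\lambda-g_i|\lesssim\eps$. For $T\le t\le t_1:=T\vee\eps^{-1}$ we have $\eps t\lesssim1$, so the claim follows from \eqref{e:m1}. For $t\ge t_1$, both $e^{\lambda t}p^a_D(t,x,y)$ and $m_{ij}(t)$ are comparable to their values at $t_1$, by \eqref{e:equil} and \eqref{e:m2}. \qed

\noindent{\bf Proof of Corollary \ref{C:ground}.} The first estimate follows from Theorem \ref{t:main}(i), \eqref{e:m2} and Lemma \ref{L:prop}. For the second, we need $\sum_jm_{ij}(t)\asymp e^{-g_it}+\omega(t,g_i)$. The lower bound comes from $j=i$ and from an index $j$ with $g_j=0$. For the upper bound, use $\omega\le1$ and, when $g_j<g_i$, the inequality $\omega(t,g_i-g_j)\le(1+g_jt)\,\omega(t,g_i)$. \qed

For a sequence $\gamma=(U_0,\dots,U_n)$, put
$$[\gamma]:=\prod_{l=1}^n\kappa(U_{l-1}\cup U_l)\cdot e_{\mu(U_0)}*\dots*e_{\mu(U_n)}(t).$$
By Lemma \ref{L:conv}, $[\gamma]\asymp\Psi^\mu_t(\gamma)$ when $n$ and $\mu$ are bounded.

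\medskip\noindent{\bf Proof of Theorem \ref{t:main}(ii).} The number $k$ of components is bounded. Hence so are the numbers of clusters and routes, and the values $\mu(U)$.

Let $U$ be a cluster that is not a component, and let $\varrho\ge r'$ be the least threshold at which it appears. Its maximal proper subclusters, which we call its children, partition $U$ and have mutual distances at least $\varrho$. Also $\diam U\le k\varrho+\sum_l\diam D_l\lesssim\varrho$. So Theorem \ref{t:glue} applies to this partition with $\theta\gtrsim1$.

For each cluster put $\nu(U)=\mu(U)-\lambda^a(U)$ and
$$\wh p_U=e_{\nu(U)}p^a_U,\qquad\wh S^U_x=e_{\nu(U)}S^U_x,\qquad\chi_U=\iota+\kappa(U)e_{\mu(U)}.$$
Let $V\ni x$ and $V'\ni y$ be children of $U$. Then $\nu(V)=\nu(V')=\nu(U)+\kappa(U)$. Multiplication by an exponential distributes over convolution, so \eqref{e:glue} becomes
$$\wh p_U\asymp\1_{\{V=V'\}}\wh p_V+\kappa(U)\,\wh S^V_x*\chi_U*\wh S^{V'}_y,\qquad\wh S^U_x\asymp\wh S^V_x*\chi_U.$$
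These relations hold at all times. Starting from $\wh p_D=p^a_D$ and using them a bounded number of times, we find
\begin{equation}\label{e:tree}
p^a_D\asymp\1_{\{i=j\}}\wh p_{D_i}+\sum_U\kappa(U)\,\wh S^{D_i}_x*\chi_{i,U}*\chi_U*\chi_{j,U}*\wh S^{D_j}_y.
\end{equation}
Here $U$ runs over the clusters that strictly contain both $D_i$ and $D_j$. The measure $\chi_{i,U}$ is the convolution of the $\chi_W$ with $D_i\subsetneq W\subsetneq U$.

Expand the convolutions, divide by $\delta_D(x)\delta_D(y)$, and apply Lemmas \ref{L:comp} and \ref{L:conv}. The first term of \eqref{e:tree} gives the route with $n=0$. The other terms are indexed by chains of clusters
$$D_i=V_0\subsetneq\dots\subsetneq V_b\subsetneq U,\qquad D_j=V'_0\subsetneq\dots\subsetneq V'_{b'}\subsetneq U.$$
Each such pair of chains contributes
\begin{equation}\label{e:two}
\big[(V_0,\dots,V_b,U,V'_{b'},\dots,V'_0)\big]+\frac{\kappa(U)}{\kappa(V_b\cup V'_{b'})}\big[(V_0,\dots,V_b,V'_{b'},\dots,V'_0)\big].
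\end{equation}

For the upper bound, note that the fraction is at most $1$. Both sequences are routes, except for the second one when $V_b=V'_{b'}=W$. In that case $\mu(U)\le\mu(W)$. With $\kappa=\kappa(U)$, the inequality $\kappa u\le1+\kappa^2u^2/2$ gives
$$\kappa\,e_{\mu(W)}*e_{\mu(W)}\le e_{\mu(W)}+\kappa^2e_{\mu(W)}*e_{\mu(U)}*e_{\mu(W)}.$$
So the second term of \eqref{e:two} is at most the first term plus $[\gamma]$, where $\gamma$ is the route obtained by deleting one copy of $W$.

For the lower bound, take a route with $n\ge1$, and let $m$ be as in the definition. Necessarily $m<n$. If $U_m$ and $U_{m+1}$ are nested, the route is the first sequence in \eqref{e:two}, with $U$ the larger of the two. If they are disjoint, let $U$ be the smallest cluster containing both. They lie in different children of $U$. The route is then the second sequence in \eqref{e:two}, and the fraction is at least $\theta^{d+\alpha}$. \qed

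\noindent{\bf Proof of Theorem \ref{t:main}(iii).} Put $\kappa_{lm}=\kappa(D_l\cup D_m)$ and $\lambda_l=\lambda^0(D_l)$. For $l\ne m$, we have $\eps J(|z-w|)\asymp\kappa_{lm}$ on $D_l\times D_m$. The components contain disjoint balls of radius $r$, so $\sum_m\kappa_{lm}\lesssim\eps$. The triangle inequality gives $\kappa_{lm}\wedge\kappa_{ml'}\le2^{d+\alpha}\kappa_{ll'}$. Hence
\begin{equation}\label{e:3G}
\sum_m\kappa_{lm}\kappa_{ml'}\lesssim\eps\,\kappa_{ll'}.
\end{equation}

A path changes component only finitely often before time $t$. We classify paths by the sequence $i=l_0\ne l_1\ne\dots\ne l_n=j$ of components visited, and iterate \eqref{e:exit}. The case $n=0$ contributes $\1_{\{i=j\}}p^a_{D_i}(t,x,y)$. By Lemma \ref{L:basic} and \eqref{e:eig}, a sequence with $n\ge1$ contributes an amount between $c^{-n}e^{-c\eps t}$ and $c^n$ times
$$\kappa_{l_0l_1}\cdots\kappa_{l_{n-1}l_n}\;S^{D_i}_x*e_{\lambda_{l_1}}*\dots*e_{\lambda_{l_{n-1}}}*S^{D_j}_y(t).$$
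For $n\ge2$ and $u\le t$,
$$e_{\lambda_{l_1}}*\dots*e_{\lambda_{l_{n-1}}}(u)\le\frac{t^{n-2}}{(n-2)!}\sum_{m=1}^{n-1}e_{\lambda_{l_m}}(u).$$
Fix $m$ and $l_m=l$, and sum over the remaining indices by \eqref{e:3G}. The total contribution of all $n\ge2$ is at most
$$c\sum_{n\ge2}\frac{(n-1)(c\eps t)^{n-2}}{(n-2)!}\ \sum_l\kappa_{il}\kappa_{lj}\,S^{D_i}_x*e_{\lambda_l}*S^{D_j}_y(t).$$
The upper bound now follows from Lemmas \ref{L:comp} and \ref{L:conv}.

For the lower bound, keep only $n\le2$ and use the same lemmas with \eqref{e:eig}. This gives every term of $F_{ij}$ in which consecutive components are distinct. The remaining terms, at most three in number, are bounded by $c(1+\eps t)^2$ times those already obtained, because $\kappa_{ll}\,e_{\lambda_l}*e_{\lambda_l}\le c\eps t\,e_{\lambda_l}$ on $[0,t]$. Both bounds extend from almost every $y$ to every $y$ by continuity. \qed

\section{Large time estimates in arbitrary bounded open sets}

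Let $D$, $t$ and $s$ be as in Theorem \ref{t:gen}(ii). If $s<t-2T$, then $s\ge1/\eps$. In that case \eqref{e:equil} shows that $e^{t\lambda^a(D)}p^a_D(t,x,y)$ is comparable to its value at time $s+2T$. We may therefore assume
$$t=s+2T,\qquad s\ge T,\qquad\eta:=\eps s\le\bar\eta:=1\vee M^\alpha T.$$
Put $\lambda_0=\lambda^0(D)$. By \eqref{e:eig}, $e^{u\lambda^a(D)}\asymp e^{u\lambda_0}$ for $u\le t$. Let $H_a=-(\Delta+\eps\Delta^{\alpha/2})|_D$ and $H_0=-\Delta|_D$. Define the $L^2$ contractions
$$A_u=e^{\lambda_0u}P^{a,D}_u,\qquad B_u=e^{\lambda_0u}P^{0,D}_u.$$
We also put
$$f_x=e^{\lambda_0T}p^a_D(T,x,\cdot),\qquad\sigma_x=e_{-\lambda_0}S^D_x,\qquad I_x(u)=\int_0^{T+u}\sigma_x,\qquad I_x=I_x(s).$$
Then $\|A_uf_x\|_1=\sigma_x(T+u)$. By \eqref{e:mono}, $\sigma_x(u')\lesssim\sigma_x(u)$ for $u\le u'$.

Let $\Pi=\la A_sf_x,f_y\ra=e^{\lambda_0t}p^a_D(t,x,y)$. Let $K_0,K_1,K_2$ be the integrals of the three terms of $K^a(s,z,w)$ against $f_x(z)f_y(w)$, and let $\K$ be their sum. We have to prove that $\Pi\asymp\K$.

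On $W^{1,2}_0(D)$, Poincar\'e's inequality and \eqref{e:interp} give
$$\|v\|_1+\|v\|_2+\J(v,v)^{1/2}\lesssim\|\nabla v\|_2.$$
Differentiating $u'\mapsto\la A_{u'}v,B_{u-u'}w\ra$ gives Duhamel's formula
\begin{equation}\label{e:duh}
\la(B_u-A_u)v,w\ra=\eps\int_0^u\J(A_{u'}v,B_{u-u'}w)\,du'.
\end{equation}

\begin{lemma}\label{L:grad}
For $0\le u\le s$ and $\Theta\ge1$,
\begin{align}
\|\nabla A_uf_x\|_2&\lesssim\Theta^{(d+2)/4}\sigma_x(T+u)+e^{-\Theta T/8}\sigma_x(T/2+u),\label{e:g1}\\
\|\nabla(B_u-A_u)f_x\|_2&\lesssim\eps I_x(u).\label{e:g2}
\end{align}
\end{lemma}

\pf Let $v=A_uf_x$. Then $\|\nabla v\|_2\le\|H_a^{1/2}v\|_2$. We split the spectrum of $H_a$ at $\Theta$. The part below $\Theta$ contributes at most
$$e\,\Theta^{1/2}\|e^{-H_a/\Theta}v\|_2\lesssim\Theta^{1/2+d/4}\|v\|_1.$$
For the other part, write $v=A_{T/4}A_{T/4}v'$ with $\|v'\|_1=\sigma_x(T/2+u)$. Since $\|A_{T/4}v'\|_2\lesssim\|v'\|_1$ and $\sup_{\xi\ge\Theta}\xi^{1/2}e^{-\xi T/4}\lesssim e^{-\Theta T/8}$, we get \eqref{e:g1}.

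Take $w=H_0^{1/2}w'$ in \eqref{e:duh}, where $w'\in W^{1,2}_0(D)$ and $\|w'\|_2\le1$. The spectral theorem gives $\|B_uw\|_2\lesssim1+u^{-1/2}$ and $\|\nabla B_uw\|_2\lesssim1+u^{-1}$. By \eqref{e:interp}, $\J(B_uw,B_uw)^{1/2}\lesssim1+u^{-1/2-\alpha/4}$. Use \eqref{e:g1} with $\Theta=1$ and take the supremum over $w'$. This gives
$$\|\nabla(B_u-A_u)f_x\|_2\lesssim\eps\int_0^u\sigma_x(T/2+u')\big(1+(u-u')^{-1/2-\alpha/4}\big)du'.$$
Now \eqref{e:g2} follows, since $1/2+\alpha/4<1$ and $\sigma_x(T/2+u')\lesssim I_x(0)$. \qed

Put $\ell_x(u)=\|B_uf_x\|_1$ and $n_x(u)=\|\nabla B_uf_x\|_2$. Lemma \ref{L:grad} gives
\begin{equation}\label{e:ell}
|\ell_x(u)-\sigma_x(T+u)|\lesssim\eps I_x(u),\qquad\int_0^s\ell_x\lesssim\int_0^sn_x\lesssim I_x.
\end{equation}
All errors will be measured by
$${\cal R}:=\eps\int_0^s\sigma_x(T+u)\,\sigma_y(T+s-u)\,du+\eps^2I_xI_y.$$

\begin{lemma}\label{L:err}
We have ${\cal R}\lesssim\Pi$ and $K_2\lesssim{\cal R}\lesssim\K$.
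\end{lemma}

\pf Since $\kappa(D)\asymp\eps$, Theorem \ref{t:low} gives
$$\Pi\gtrsim\eps\,\sigma_x*\sigma_y(t)+\eps^2\int_0^{t/2}\sigma_x\int_0^{t/2}\sigma_y\gtrsim{\cal R}.$$
By \eqref{e:ell}, $K_2=\eps^2\int_0^s\ell_x\int_0^s\ell_y\lesssim{\cal R}$. As $\eta$ and $\diam D$ are bounded, we also have
\begin{equation}\label{e:K1}
K_1\gtrsim\eps\,\ell_x*\ell_y(s).
\end{equation}

Let $\varphi=\phi^0_D$, so that $\varphi\lesssim1$ and $B_u\varphi=\varphi$. Let $v=P^{a,D}_T1$. Theorem \ref{t:low} at time $T$, and Jensen's inequality for the spectral measure of $\varphi$, give
\begin{equation}\label{e:minor}
f_x\gtrsim\eps I_x(0)\,v,\qquad\la v,\varphi\ra\gtrsim\la P^{a,D}_T\varphi,\varphi\ra\ge e^{-T{\cal E}^a(\varphi,\varphi)}\gtrsim1.
\end{equation}
Since $\la v,B_sv\ra\ge\la v,\varphi\ra^2$, it follows that $K_0\gtrsim\eps^2I_x(0)I_y(0)$. Also $\ell_x(u)\gtrsim\la B_uf_x,\varphi\ra\gtrsim\eps I_x(0)$. Hence \eqref{e:K1} gives
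$$K_1\gtrsim\eps^2I_x(0)\int_0^s\ell_y+\eps^2I_y(0)\int_0^s\ell_x.$$
By \eqref{e:ell}, $I_x'(u)\le\ell_x(u)+c\eps I_x(u)$. Gronwall's lemma gives $I_x\lesssim I_x(0)+\int_0^s\ell_x$. Together, these bounds show that $\eps^2I_xI_y\lesssim\K$. Finally, by \eqref{e:ell}, the first term of ${\cal R}$ is at most $\eps\,\ell_x*\ell_y(s)+c\eps^2I_xI_y\lesssim\K$. \qed

\noindent{\bf Proof of Theorem \ref{t:gen}(ii).} By \eqref{e:duh}, \eqref{e:g2} and \eqref{e:ell},
\begin{equation}\label{e:first}
\Big|\Pi-K_0+\eps\int_0^s\J(B_uf_x,B_{s-u}f_y)\,du\Big|\lesssim\eps^2I_x\int_0^sn_y\lesssim{\cal R}.
\end{equation}
Let $J_\rho(z)=J(\rho\vee|z|)$, so that $\|J_\rho\|_1=c\rho^{-\alpha}$. Choose $\rho$ such that $\eta\|J_\rho\|_1=1/2$. Then $\rho\asymp\eta^{1/\alpha}$. Let $\J_\rho$ be the form $\J$ with the kernel $J_\rho$. It satisfies
\begin{equation}\label{e:Jrho}
\J_\rho(v,w)=\|J_\rho\|_1\la v,w\ra-\iint v(z)w(z')J_\rho(z-z')\,dz\,dz'.
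\end{equation}
Since $\la B_uf_x,B_{s-u}f_y\ra=K_0$ for every $u$, we get
\begin{equation}\label{e:mainterm}
K_0-\eps\int_0^s\J_\rho(B_uf_x,B_{s-u}f_y)\,du=\tfrac12K_0+K_1',\qquad\hbox{where }K_1'\asymp K_1.
\end{equation}

The kernel of $\J-\J_\rho$ is supported in $|z|\le\rho$ and bounded by $J(|z|)$. Hence
$$|(\J-\J_\rho)(v,w)|\lesssim\rho^{2-\alpha}\|\nabla v\|_2\|\nabla w\|_2.$$
We claim that
\begin{equation}\label{e:small}
\eps\rho^{2-\alpha}\,n_x*n_y(s)\lesssim{\cal R}.
\end{equation}
Take $\Theta=1+8T^{-1}\log(\bar\eta/\eta)$ in Lemma \ref{L:grad}. Then $e^{-\Theta T/8}\le\eta$. Also $\rho^{1-\alpha/2}\Theta^{(d+2)/4}\lesssim1$, because $\rho^{1-\alpha/2}$ is comparable to a positive power of $\eta$. Therefore
$$\rho^{1-\alpha/2}n_x(u)\lesssim\sigma_x(T+u)+\eta\,\sigma_x(T/2+u)+\eps I_x.$$
Convolve this bound with the same bound for $y$. The two first terms produce the integral in ${\cal R}$. Each product containing $\eps I_x$ or $\eps I_y$ contributes $\lesssim\eps I_xI_y$. The remaining products contribute at most a constant times
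$$\eta\int_0^s\sigma_x(T/2+u)\,\sigma_y(T/2+s-u)\,du\lesssim\frac\eta s\,I_xI_y=\eps I_xI_y.$$
Here we split the integral at $s/2$ and used $\sigma_x(u)\lesssim I_x/s$ for $u\ge s/2$. This proves \eqref{e:small}.

By \eqref{e:first}, \eqref{e:mainterm} and \eqref{e:small},
$$|\Pi-\tfrac12K_0-K_1'|\lesssim{\cal R}.$$
Lemma \ref{L:err} now gives $\Pi\lesssim K_0+K_1+{\cal R}\lesssim\K$. In the other direction it gives $\K\lesssim K_0+K_1+{\cal R}\lesssim\Pi+{\cal R}\lesssim\Pi$. \qed

\noindent{\bf Proof of Corollary \ref{C:IU}.} Constants may now depend on $D$. Write $\varphi_i=\phi^0_{D_i}$. Then $B_u\varphi_i=e^{-g_iu}\varphi_i$ and $\la f_x,\varphi_i\ra\asymp\psi_i(x)$.

Assume (a). By \eqref{e:m} and \eqref{e:m2}, $m_{ij}(t)\asymp m_{ij}(s)$ for the time $s$ of Theorem \ref{t:gen}(ii). So it suffices to show that
$$\K\asymp\Sigma:=\sum_{i,j}\psi_i(x)\,m_{ij}(s)\,\psi_j(y).$$
By Lemma \ref{L:prop},
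\begin{equation}\label{e:qIU}
q(u,z,w)\asymp\sum_ie^{-g_iu}\varphi_i(z)\varphi_i(w),\qquad u\ge T/2.
\end{equation}
Thus $K_0\asymp\sum_ie^{-g_is}\psi_i(x)\psi_i(y)$. Since each $\varphi_i$ is bounded, $\ell_x(u)\gtrsim\sum_ie^{-g_iu}\psi_i(x)$ for all $u\ge0$. By \eqref{e:K1} and \eqref{e:m1}, $\K\gtrsim\Sigma$.

For the reverse inequality, we first show that
\begin{equation}\label{e:nIU}
\ell_x(u)\lesssim n_x(u)\lesssim\sum_ie^{-g_iu}\psi_i(x)+\eps^{-1}\1_{\{u\le T\}}\min_l\psi_l(x).
\end{equation}
For $u\ge T$, this follows from $n_x(u)\lesssim\|B_{u-T/2}f_x\|_2$ and \eqref{e:qIU}. For $u\le T$, we have $n_x(u)\le\|\nabla f_x\|_2\lesssim I_x(0)$ by \eqref{e:g1}. Moreover, \eqref{e:minor} holds with any $\varphi_l$ in place of $\varphi$, so $\eps I_x(0)\lesssim\psi_l(x)$. This proves \eqref{e:nIU}.

Number the components so that $g_1=0$. By \eqref{e:nIU}, $\eps\int_0^s\ell_x\lesssim\psi_1(x)+\sum_i\omega(s,g_i)\psi_i(x)$. Since $m_{11}\ge1$ and $m_{1j}(s)\ge\omega(s,g_j)$, we get $K_2\lesssim\Sigma$.

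By symmetry, it remains to bound the part of $K_1'$ with $u\le s/2$. There \eqref{e:qIU} gives $B_{s-u}f_y\lesssim\sum_je^{-g_j(s-u)}\psi_j(y)\varphi_j$. By \eqref{e:Jrho},
$$\iint B_uf_x(z)\,\varphi_j(z')\,J_\rho(z-z')\,dz\,dz'\lesssim\eta^{-1}e^{-g_ju}\psi_j(x)+n_x(u).$$
Integrating in $u$ and using \eqref{e:nIU}, we bound this part of $K_1'$ by a constant times
$$\sum_je^{-g_js}\psi_j(x)\psi_j(y)+\eps\sum_{i,j}\psi_i(x)\psi_j(y)\,e_{g_i}*e_{g_j}(s)\lesssim\Sigma.$$
This proves (b).

Conversely, assume (b). Take $t=3T$, integrate against $v(x)w(y)$ with nonnegative $v,w\in L^2(D_i)$, and let $a\to0$. By \eqref{e:duh}, $P^{a,D}_u\to P^{0,D}_u$ in operator norm for each $u$. Also $m_{ll'}(t)\to\1_{\{l=l'\}}e^{-g_lt}$. We obtain $p^0_{D_i}(3T,x,y)\asymp\varphi_i(x)\varphi_i(y)$ almost everywhere, and hence everywhere by continuity. Since $T$ is arbitrary, (a) follows. \qed

\begin{remark}\label{R:ends}\rm
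The right side of Theorem \ref{t:gen}(ii) cannot be replaced by $e^{-t\lambda^a(D)}K^a(s,x,y)$. Take $d\ge2$, $a=T=s=1$, $t=3$, and $D=B(0,1)\setminus\partial B(0,\varrho)$ with $\varrho<1/4$. The parameters $r$ and $L$ can be chosen independently of $\varrho$. Since $\E_0\tau^0_D=\varrho^2/(2d)$, we have
$$\int_DK^1(1,0,y)\,dy\lesssim\varrho^2.$$
On the other hand, scaling and Lemma \ref{L:comp} give $\E_0\tau^1_{B(0,\varrho)}\gtrsim\varrho^2$. By the L\'evy system,
$$\int_Dp^1_D(3,0,y)\,dy\gtrsim\varrho^2\int_{2\varrho<|z|<1/2}|z|^{-d-\alpha}\,\P_z(\tau^1_D>3)\,dz.$$
Points are polar for $X^1$ when $d\ge2$. So, for $0<|z|<1/2$, the last probability tends to $\P_z(\tau^1_{B(0,1)}>3)\gtrsim1$ as $\varrho\to0$. By Fatou's lemma the last integral tends to infinity, and the modified upper bound fails.
\end{remark}

\end{document}
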